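\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\mx}{\max\nolimits_{<'}}
\newcommand{\la}{\lambda}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
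\newcommand{\bd}{{\mathbf d}}
\newcommand{\one}{\mathbf 1}

\title{Chain expansions and semitoric degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feigin and Makhlin described the Gr\"obner degenerations of a type A flag variety that lie between the Gelfand--Tsetlin or FFLV toric degeneration and its monomial degeneration: their components are toric varieties of marked relative poset polytopes. We give a short proof of this theorem and of its version for an arbitrary poset. It rests on two elementary lemmas about families of order ideals closed under union and the Hibi--Li operation. One expands each point of the associated cone along a chain. The other expresses intersection through the two given operations. Zhu's theorem, the comparison of Gr\"obner and secondary fans, and the analysis of convex unions of simplices are not needed.
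\end{abstract}

\maketitle

\section*{Introduction}

A type A flag variety degenerates to the toric variety of a Gelfand--Tsetlin polytope (\cite{GL,KM}) and to that of a Feigin--Fourier--Littelmann--Vinberg (FFLV) polytope (\cite{FFL1,FFL2,FFFM}). Each of the two toric ideals has a squarefree monomial initial ideal whose standard monomials are indexed by tableaux. Feigin and Makhlin determined the degenerations lying between the toric and the monomial one, first in the setting of order polytopes (\cite{FM0}) and then in a setting that covers both families (\cite{FM}). These degenerations are \emph{semitoric}, meaning that their irreducible components are toric. Our purpose is to give a simpler proof of the main results of~\cite{FM}.

Let $(P,<)$ be a finite poset and $\cJ=\cJ(P,<)$ its set of order ideals. Let $<'$ be a weaker order on $P$, so that $p<'q$ implies $p<q$. For $<'$-ideals $J$ and $K$, the Hibi--Li product $J*K$ (\cite{HL}) is the $<'$-ideal generated by
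\[
J\cap K\cap(\mx J\cup\mx K).
\]

\begin{definition*}[\cite{FM}]
Suppose that $\cJ$ is closed under $*$. The \emph{relative poset polytope} of the two orders is $\cR(P,<,<')=\conv\{\one_{\mx J}\mid J\in\cJ\}\subset\bR^P$.
\end{definition*}

Stanley's order polytope $\cO(P,<)$ and chain polytope $\cC(P,<)$ (\cite{Sta}) are the cases in which $<'$ is trivial or equal to $<$. The toric variety of $\cR(P,<,<')$ lies in $\bP(\bC^\cJ)$. So does the \emph{monomial variety} of $(P,<)$, the union of the coordinate subspaces spanned by chains in $\cJ$.

\begin{thmA}[\cite{FM}]
Let $\cR=\cR(P,<,<')$ be a relative poset polytope.
\begin{enumerate}[label=(\alph*)]
\item $\cR$ is normal.
\item $\cR$ has the same Ehrhart polynomial as $\cO(P,<)$ and $\cC(P,<)$.
\item Let $Y$ be a Gr\"obner degeneration of the toric variety of $\cR$ which has the monomial variety as a Gr\"obner degeneration. Then $Y$ is reduced, and its irreducible components are the toric varieties of the parts of a subdivision of $\cR$. Each part is a relative poset polytope $\cR(P,<_i,<')$ with $<_i$ stronger than $<$.
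\end{enumerate}
\end{thmA}

Flag varieties require the \emph{marked} version of these polytopes, which we recall in Section~\ref{marked}.

\begin{thmB}[\cite{FM}]
Let $Y$ be a Gr\"obner degeneration of a type A partial flag variety lying between the Gelfand--Tsetlin or FFLV toric degeneration and the associated monomial one. Then $Y$ is reduced, and the respective polytope has a subdivision into marked relative poset polytopes whose toric varieties are the irreducible components of $Y$.
\end{thmB}

The only proof of these theorems known to us is the original one. There the components are found by applying a theorem of Zhu (\cite{Zh}) and matching a cone of the Gr\"obner fan with a cone of the secondary fan. The main difficulty is then to show that the order ideals labelling the vertices of a part are closed under intersection, an operation which does not occur in the equations of the toric variety. In~\cite[Section 2.3]{FM} the part is written as a union of simplices of the canonical triangulation and pulled back along Stanley's transfer map, and a computation of facet equations shows that the preimage is convex.

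We replace that argument with the identity
\[
J\cap K=\bigcup_{L\in C}(L*J)*K,
\]
where $C$ is any maximal chain of $<'$-ideals. Its proof takes three lines, and we have not found it in the literature. The other simplification is to derive everything else from one statement on expansions along chains (Lemma~\ref{chain}), proved for all families closed under $\cup$ and $*$. It applies to a part before the part is known to come from a poset. It gives normality and the Ehrhart polynomial, supplies the chain $C$, and lets us read off the initial ideal degree by degree, without passing to radicals. Theorem~B follows by keeping only some of the degrees, so the multiprojective Nullstellensatz of~\cite[Section 1.8]{FM} is also avoided. Beyond textbook facts, we quote only the known descriptions of the two toric degenerations and their polytopes.

Several ingredients are not new, although we include their proofs. From~\cite{FM} we keep the exchange step in Lemma~\ref{chain}, the Hilbert function argument in Proposition~\ref{cone}, the observation that parts are closed under $\cup$ and $*$, the view of marked polytopes as sections, and the posets of Subsections~\ref{flags} and~\ref{general}. The exchange step and the closedness of parts are instances of uncrossing (\cite{EG}). The uniqueness argument in Lemma~\ref{chain} is the greedy procedure for antichains of Faigle--Kern (\cite{FK}), used for FFLV patterns in~\cite[Section 1.4]{FFFM}; the matching notion of submodularity is due to Kr\"uger (\cite{Kr}). General results relating initial ideals to regular subdivisions are found in \cite{Stu,BR,Zh,BCMS}, and their link with integrality in linear programming is discussed in~\cite{OS}. Lemma~\ref{section} is a form of the Cayley trick (\cite{HRS}).

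Section~\ref{prelim} fixes conventions and Section~\ref{unmarked} proves Theorem~A. In Section~\ref{marked} we deduce Theorem~B. Its last subsection, which is not needed for either theorem, recovers the extension to arbitrary markings given in~\cite{FM}.

\section{Preliminaries}\label{prelim}

\subsection{Gr\"obner degenerations and toric varieties}

A vector $w\in\bR^A$ assigns weights to the monomials in variables $X_a$, $a\in A$. As in~\cite{FM}, $\initial_w f$ is the sum of the terms of $f$ of \emph{least} weight, and the \textbf{initial ideal} $\initial_w I$ is spanned by the $\initial_w f$ with $f\in I$. If $I$ is homogeneous for a grading in which the variables are homogeneous, then $\initial_w I$ can be computed degree by degree and has the same Hilbert function as $I$. The scheme defined by $\initial_w I$ is a \textbf{Gr\"obner degeneration} of the scheme defined by $I$.

The \textbf{Ehrhart ring} of a lattice polytope $\Pi$ is the semigroup ring of the pairs $(m,x)$ with $m\in\bZ_{\ge0}$ and $x$ an integer point of $m\Pi$, graded by $m$. Its $\Proj$ is the \textbf{toric variety} of $\Pi$. The polytope is \textbf{normal} if every such $x$ is a sum of $m$ integer points of $\Pi$.

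\subsection{Regular subdivisions}\label{regular}

Let $(u_a)_{a\in A}$ be finitely many vectors which span a real vector space and lie in an affine hyperplane $x_0=1$. For $B\subset A$ let $\sigma(B)$ be the cone generated by the $u_a$ with $a\in B$. Given $w\in\bR^A$, consider the polyhedron of linear functionals $g$ such that $g(u_a)\ge w_a$ for all $a$. Each vertex $g$ of this polyhedron defines a \textbf{cell}
\[
B=\{a\in A\mid g(u_a)=w_a\}.
\]
The cones $\sigma(B)$ of the cells are the maximal cones of the polyhedron's normal fan. Thus they are full-dimensional, cover $\sigma(A)$ and meet along common faces. Their sections by $x_0=1$ are the parts of the \textbf{regular subdivision} defined by $w$ (\cite[Chapter 7]{GKZ}). No cell contains another, since $g$ is determined by its values on its cell.

\subsection{Order ideals and the Hibi--Li operation}\label{ideals}

We use Birkhoff's theorem in the following form. Let $\cF$ be a family of subsets of a finite set $P$ which contains $\varnothing$ and $P$ and is closed under $\cup$ and $\cap$. Write $p\preceq q$ if every member of $\cF$ containing $q$ contains $p$. Then $\cF$ is the set of all ideals of the preorder $\preceq$. Indeed, each principal ideal is an intersection of members, and each ideal is a union of principal ones.

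Now fix a finite poset $(P,<')$. For $J\in\cJ(P,<')$ put
\[
v_J=\one_{\mx J}\in\bR^P,\qquad u_J=(1,v_J)\in\bR\times\bR^P,
\]
and denote the additional coordinate by $x_0$. The set generating $J*K$ consists of maximal elements of $J\cap K$, so it equals $\mx(J*K)$. In particular,
\begin{equation}\label{persist}
J*K\subset J\cap K,\qquad (\mx J)\cap K\subset\mx(J*K).
\end{equation}
We also have
\begin{equation}\label{relation}
u_J+u_K=u_{J\cup K}+u_{J*K}.
\end{equation}
To see this, note that an element lying in only one of $J$, $K$ is maximal there exactly when it is maximal in $J\cup K$. An element of $J\cap K$ belongs to $\mx(J\cup K)$ exactly when it is maximal in both ideals, and to $\mx(J*K)$ exactly when it is maximal in at least one.

If $J\subset K$, then $J*K=J$. If $J$ and $K$ are incomparable, then $J\cup K$ is larger than both, so the numbers $\rho_J=2^{|J|}$ satisfy
\begin{equation}\label{strict}
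\rho_J+\rho_K<\rho_{J\cup K}+\rho_{J*K}.
\end{equation}
A family $\cF\subset\cJ(P,<')$ will be called \textbf{closed} if it is closed under $\cup$ and $*$.

\section{Relative poset polytopes}\label{unmarked}

From now on $<$ is an order stronger than $<'$ for which $\cJ=\cJ(P,<)$ is closed. Thus $\sigma(\cJ)$ is the cone over $\cR=\cR(P,<,<')$.

\subsection{Combinatorial properties}

An \textbf{expansion} of $x$ in $\cF$ is an expression $x=\sum_{J\in\cF}c_Ju_J$ with real $c_J\ge0$. It is a \textbf{chain expansion} if the $J$ with $c_J>0$ form a chain under inclusion.

\begin{lemma}\label{chain}
If $\cF$ is closed, every $x\in\sigma(\cF)$ has a unique chain expansion in $\cF$. If $x$ is an integer point, the coefficients are integers.
\end{lemma}

\begin{proof}
The expansions of $x$ form a compact set, since $\sum c_J=x_0$. Choose one maximizing $\sum c_J\rho_J$. If $c_J,c_K>0$ for incomparable $J$ and $K$, subtract a small $\varepsilon>0$ from both and add it to $c_{J\cup K}$ and $c_{J*K}$. By~\eqref{relation} and~\eqref{strict} this contradicts maximality. So we have a chain expansion.

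Now let $x=c_1u_{J_1}+\dots+c_ru_{J_r}\neq0$ with $J_1\supsetneq\dots\supsetneq J_r$ and all $c_i>0$. Then $J_1$ is the $<'$-ideal generated by $\{p\in P\mid x_p>0\}$. Moreover, $c_1$ is the least coordinate of $x$ on the support of $u_{J_1}$. Indeed, all these coordinates are at least $c_1$. If $r=1$, then $x_0=c_1$. If $r>1$, then some $p\in\mx J_1$ lies outside $J_2$, and $x_p=c_1$. Thus $x$ determines $J_1$ and $c_1$, and $c_1$ is an integer if $x$ is an integer point. Both claims follow by induction on $r$, applied to $x-c_1u_{J_1}$.
\end{proof}

\begin{proof}[Proof of Theorem A(a),(b)]
By Lemma~\ref{chain}, the map $(J_1,\dots,J_m)\mapsto\sum v_{J_i}$ is a bijection from weakly increasing $m$-tuples in $\cJ$ to integer points of $m\cR$. Hence $\cR$ is normal and its Ehrhart polynomial does not depend on $<'$. Taking $<'$ trivial or equal to $<$ gives~(b).
\end{proof}

\begin{lemma}\label{lattice}
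If $\cF\subset\cJ$ is closed and $\sigma(\cF)$ is full-dimensional, then $\cF=\cJ(P,<'')$ for an order $<''$ stronger than $<$.
\end{lemma}

\begin{proof}
By Lemma~\ref{chain}, $\sigma(\cF)$ is covered by the cones of the finitely many chains in $\cF$. So some chain $C\subset\cF$ has $|P|+1$ members. It runs from $\varnothing$ to $P$, adding one element at a time. We claim that for $J,K\in\cF$
\begin{equation}\label{key}
J\cap K=\bigcup_{L\in C}(L*J)*K.
\end{equation}
Each term on the right lies in $J\cap K$ by~\eqref{persist}. Conversely, any $p\in J\cap K$ is $<'$-maximal in the first $L\in C$ containing it, because $L\setminus\{p\}$ is an ideal. By~\eqref{persist} it is then maximal in $L*J$, and hence in $(L*J)*K$.

Thus $\cF$ is closed under $\cap$, and is the set of ideals of the preorder $\preceq$ of Subsection~\ref{ideals}. This preorder is an order since $C$ separates the elements of $P$. It is stronger than $<$ since $\cF\subset\cJ$.
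\end{proof}

\begin{example}
The dimension hypothesis cannot be dropped. If $P=\{a,b,c\}$ with $a<'b$ and $a<'c$, then $\{a,b\}*\{a,c\}=\varnothing$. The family $\{\varnothing,\{a,b\},\{a,c\},P\}$ is therefore closed, but it does not contain $\{a,b\}\cap\{a,c\}$.
\end{example}

\subsection{The toric ideal and the monomial ideal}\label{toricideal}

Grade $S=\bC[X_J\mid J\in\cJ]$ by $\deg X_J=u_J$, and let $S_x$ be the component of degree $x$. For a closed $\cF\subset\cJ$ let $I_\cF$ be the kernel of the homomorphism
\[
S\to\bC[z_0,z_p\mid p\in P],\qquad
X_J\mapsto\begin{cases}z^{u_J}&\text{if }J\in\cF,\\0&\text{otherwise.}\end{cases}
\]
This ideal is prime. By Lemma~\ref{chain}, the $z^x$ with $x$ an integer point of $\sigma(\cF)$ form a basis of $S/I_\cF$, so $S/I_\cF$ is the Ehrhart ring of $\conv\{v_J\mid J\in\cF\}$. In particular, the \textbf{toric ideal} $I=I_\cJ$ defines the toric variety of $\cR$. The monomial variety is defined by the \textbf{monomial ideal} $I^m$, generated by the $X_JX_K$ with $J$, $K$ incomparable.

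Call $w\in\bR^\cJ$ \textbf{supermodular} if $w_J+w_K\le w_{J\cup K}+w_{J*K}$ for all $J,K\in\cJ$.

\begin{proposition}\label{cone}
The ideal $I$ is generated by the binomials $b_{J,K}=X_JX_K-X_{J\cup K}X_{J*K}$. For $w\in\bR^\cJ$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $w$ is supermodular;
\item $I^m$ is an initial ideal of $\initial_wI$;
\item $w$ lies in the closure of $\{w'\mid\initial_{w'}I=I^m\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $b_{J,K}\in I$ by~\eqref{relation}, and $I$ and $I^m$ have the same Hilbert function by Lemma~\ref{chain}. For incomparable $J$, $K$ we have $\initial_\rho b_{J,K}=X_JX_K$ by~\eqref{strict}. So the ideal generated by the binomials has an initial ideal containing $I^m$, and must be all of $I$. If (i) holds, then in the same way $\initial_\rho\initial_wI$ and $\initial_{w+\varepsilon\rho}I$ for $\varepsilon>0$ contain $I^m$, and hence equal it. This gives (ii) and (iii). If (i) fails at $J$, $K$, then $\initial_{w'}I$ contains the monomial $X_{J\cup K}X_{J*K}\notin I^m$ for all $w'$ near $w$. This rules out (ii) and (iii).
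\end{proof}

\subsection{Regular subdivisions and semitoric degenerations}

In view of Subsection~\ref{toricideal}, the next statement proves Theorem~A(c).

\begin{theorem}\label{main}
Let $w\in\bR^\cJ$ be supermodular and let $\cF_1,\dots,\cF_N\subset\cJ$ be its cells. Then every $\cF_i$ is closed and equals $\cJ(P,<_i)$ for an order $<_i$ stronger than $<$. The polytopes $\cR(P,<_i,<')$ are the parts of the regular subdivision of $\cR$ defined by $w$, and
\begin{equation}\label{decomposition}
\initial_wI=I_{\cF_1}\cap\dots\cap I_{\cF_N}
\end{equation}
is an irredundant prime decomposition.
\end{theorem}

\begin{proof}
Let $\cF$ be a cell with functional $g$, and put $\delta_J=g(u_J)-w_J$. These numbers are nonnegative and vanish exactly on $\cF$. By~\eqref{relation} and supermodularity,
\[
\delta_{J\cup K}+\delta_{J*K}\le\delta_J+\delta_K.
\]
Hence $\cF$ is closed, and Lemma~\ref{lattice} gives the claims about orders and polytopes.

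We check~\eqref{decomposition} in each degree $x$ with $S_x\ne0$. The space $I\cap S_x$ consists of the polynomials whose coefficients sum to zero. Call a monomial \emph{heavy} if its weight is greatest among the monomials of $S_x$. Let $H\subset S_x$ be the hyperplane on which the coefficients of the heavy monomials sum to zero. For $f\in I\cap S_x$, the polynomial $\initial_wf$ either involves no heavy monomial or equals $f$. In both cases it lies in $H$, and comparing dimensions gives $(\initial_wI)\cap S_x=H$.

On the other side, $I_\cF\cap S_x$ is defined by the vanishing of the sum of the coefficients of the \emph{$\cF$-monomials}, those involving only $X_J$ with $J\in\cF$. If $x\notin\sigma(\cF)$, there are none, and $I_\cF\cap S_x=S_x$. If $x\in\sigma(\cF)$, there is at least one by Lemma~\ref{chain}. A monomial $\prod X_J^{c_J}\in S_x$ has weight $g(x)-\sum c_J\delta_J$, so in this case the heavy monomials are exactly the $\cF$-monomials, and $I_\cF\cap S_x=H$. The second case occurs for at least one cell, which proves~\eqref{decomposition}.

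Finally, $X_J\in I_\cF$ exactly when $J\notin\cF$. Since no cell contains another, none of the primes contains another.
\end{proof}

\section{Marked relative poset polytopes}\label{marked}

\subsection{Definition and main properties}

Fix a set $P^*\subset P$ of \emph{marked} elements which includes all minimal and maximal elements of $(P,<)$, and assume that each marked element is maximal in $(P,<')$. Fix an order-reversing \emph{marking} $\la\colon(P^*,<)\to\bZ$ with values $\mu_1>\dots>\mu_l$. Put $D_0=\varnothing$, $D_s=\{p\in P^*\mid\la_p\ge\mu_s\}$ and
\[
\cJ_s=\{J\in\cJ\mid J\cap P^*=D_s\},\qquad\cJ_\la=\cJ_0\sqcup\dots\sqcup\cJ_l.
\]
Each $\cJ_s$ contains the ideal generated by $D_s$, and $\cJ_0=\{\varnothing\}$, $\cJ_l=\{P\}$. The sublattice $\cJ_\la$ is closed, because $J*K$ and $J\cap K$ have the same marked elements by~\eqref{persist}. Set $\mu_0=\mu_1+1$, $\mu_{l+1}=0$ and $\alpha_s=\mu_s-\mu_{s+1}$ for $0\le s\le l$.

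\begin{definition}[\cite{FM}]
The \emph{marked relative poset polytope} is the Minkowski sum
\[
\cR_\la=\cR_\la(P,<,<')=\sum_{s=0}^l\alpha_s\conv\{v_J\mid J\in\cJ_s\}.
\]
It is \emph{standard} if $(P^*,<)$ is a chain on which $\la$ is strictly decreasing. In that case $\cJ_\la=\cJ$.
\end{definition}

Adding an integer constant to $\la$ translates $\cR_\la$ by a multiple of $v_P$. We therefore assume that $\mu_l>0$, so that all $\alpha_s$ are positive. For $m\ge0$ let $U_m\subset\bR\times\bR^P$ be the affine subspace given by $x_0=m\mu_0$ and $x|_{P^*}=m\la$.

\begin{lemma}\label{section}
A point $x=\sum_{J\in\cJ_\la}c_Ju_J$ lies in $U_m$ if and only if $\sum_{J\in\cJ_s}c_J=m\alpha_s$ for all $s$. Consequently,
\[
\sigma(\cJ_\la)\cap U_m=\{m\mu_0\}\times m\cR_\la.
\]
\end{lemma}

\begin{proof}
Put $\beta_s=\sum_{J\in\cJ_s}c_J$. Then $x_0=\beta_0+\dots+\beta_l$. A marked $p$ with $\la_p=\mu_s$ is $<'$-maximal in every ideal containing it, so $x_p=\beta_s+\dots+\beta_l$. Take successive differences.
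\end{proof}

By Lemmas~\ref{chain} and~\ref{section}, the integer points of $m\cR_\la$ correspond to the weakly increasing tuples in $\cJ_\la$ with $m\alpha_s$ entries in each $\cJ_s$. Such a tuple splits into $m$ tuples with $\alpha_s$ entries in each $\cJ_s$. So $\cR_\la$ is normal, and its Ehrhart polynomial does not depend on $<'$.

\subsection{Semitoric degenerations}

Let $\cR_\la$ be standard. Then $S$ is the multihomogeneous coordinate ring of $\bP_\la=\prod_s\bP(\bC^{\cJ_s})$. Let $T_m\subset S$ be the component of multidegree $m(\alpha_0,\dots,\alpha_l)$ and put $T=\bigoplus_mT_m$. The Segre--Veronese embedding identifies $\bP_\la$ with $\Proj T$, and the subscheme defined by a multihomogeneous ideal $\mathfrak a$ with $\Proj T/(\mathfrak a\cap T)$. By the proof of Lemma~\ref{section}, the degree $x$ of a monomial determines its multidegree, so all our ideals are multihomogeneous, and
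\begin{equation}\label{veronese}
T_m=\bigoplus_{x\in U_m}S_x.
\end{equation}

\begin{theorem}\label{mainmarked}
Let $\cR_\la$ be standard, and let $w$ and $<_1,\dots,<_N$ be as in Theorem~\ref{main}. The marked relative poset polytopes $\cR_\la(P,<_i,<')$ are the parts of a polyhedral subdivision of $\cR_\la$. The subscheme of $\bP_\la$ defined by $\initial_wI$ is reduced, and its irreducible components are their toric varieties.
\end{theorem}

\begin{proof}
Strengthening $<$ to $<_i$ does not change the chain $P^*$ and creates no new minimal or maximal elements. So $\cR_\la(P,<_i,<')$ is defined and standard, and $\cF_i$ meets every $\cJ_s$. By Lemma~\ref{section}, the $m$-th dilate of this polytope is the section $\sigma(\cF_i)\cap U_m$. By~\eqref{veronese}, its Ehrhart ring is therefore $T/(I_{\cF_i}\cap T)$.

Now intersect the decomposition~\eqref{decomposition} with $T$, and the fan formed by the $\sigma(\cF_i)$ with $U_1$. It remains to see that no term becomes redundant. Since all $\alpha_s>0$, for large $m$ there is a monomial in $T_m$ whose variables are exactly the $X_J$ with $J\in\cF_i$. It lies in $I_{\cF_j}$ for all $j\ne i$ but not in $I_{\cF_i}$. Its degree divided by $m$ is a point of $U_1$ interior to $\sigma(\cF_i)$. Thus the components are distinct, and the sections have the dimension of $U_1$ and disjoint relative interiors.
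\end{proof}

\subsection{Applications to flag varieties}\label{flags}

We first recall the objects in Theorem~B. Fix $\bd=\{0=d_0<\dots<d_l=n\}$. The variety of flags in $\bC^n$ with these dimensions lies in $\prod_{k\in\bd}\bP(\wedge^k\bC^n)$. Its Pl\"ucker coordinates $X_a$ are indexed by the subsets $a=\{a_1<\dots<a_k\}$ of $[1,n]$ with $k\in\bd$. Put
\[
P_k=[1,k]\times[k+1,n],\qquad\tilde p_s=(d_{s-1}+1,d_s),\qquad P^*=\{\tilde p_1,\dots,\tilde p_l\},
\]
and let $P=P^*\sqcup\bigcup_{k\in\bd}P_k$ with the componentwise order $<$. Then $P^*$ is a chain from the least element of $P$ to the greatest. Choose integers $\mu_1>\dots>\mu_l>0$ and set $\la_{\tilde p_s}=\mu_s$. The two toric degenerations are defined by the following initial ideals of the Pl\"ucker ideal.

\begin{itemize}
\item The \textbf{Gelfand--Tsetlin ideal} (\cite{GL}, \cite[Chapter 14]{MS}) is generated by the binomials $X_aX_b-X_{a\wedge b}X_{a\vee b}$. Here $|a|\ge|b|$, the set $a\vee b$ has entries $\max(a_i,b_i)$ for $i\le|b|$, and $a\wedge b$ has entries $\min(a_i,b_i)$ for $i\le|b|$ followed by the remaining entries of $a$.
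\item The \textbf{FFLV ideal} (\cite{FFL2}, \cite[Theorem 5.1]{FFFM}) is, after a change of signs of the variables, the kernel of $X_a\mapsto t_{|a|}\prod_{p\in A(a)}z_p$. Here, for $|a|=k$, the set $A(a)\subset P_k$ is obtained by pairing the elements of $[1,k]\setminus a$ in increasing order with those of $a\setminus[1,k]$ in decreasing order. Note that $a\mapsto A(a)$ is a bijection from $k$-subsets to antichains of $P_k$.
\end{itemize}

Consider the $\mathfrak{gl}_n$-weight with entry $\mu_s$ in positions $d_{s-1}+1,\dots,d_s$. Up to coordinates that are constant, its two polytopes are as follows (\cite[Section 4.1]{ABS}). The \textbf{Gelfand--Tsetlin polytope} consists of the order-reversing $y\in\bR^P$ with $y|_{P^*}=\la$. The \textbf{FFLV polytope} consists of the $x\in\bR_{\ge0}^P$ with $x|_{P^*}=\la$ and $x_{p_1}+\dots+x_{p_r}\le\mu_s-\mu_t$ for all chains $\tilde p_s<p_1<\dots<p_r<\tilde p_t$ with unmarked $p_i$. By~\cite[Theorem 3.4]{ABS}, the second polytope is the image of the first under the map $\phi$ which keeps the marked coordinates and has $\phi(y)_p=y_p-\max_{q>p}y_q$ for unmarked $p$.

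\begin{proof}[Proof of Theorem B]
We match these objects with $I$ and $\cR_\la$ for two choices of $<'$. Let $k=d_s$. An element $(i,j)\in P\setminus P_k$ either has $j\le k$ and is at most $\tilde p_s$, or has $i>k$ and is at least $\tilde p_{s+1}$. Hence $\cJ_s$ consists of the sets
\begin{equation}\label{shape}
\{(i,j)\in P\mid j\le k\}\cup L,\qquad L\in\cJ(P_k,<).
\end{equation}

\emph{The Gelfand--Tsetlin case.} Let $<'$ be trivial, so that $*=\cap$. For $|a|=k$ put
\[
J(a)=\{(i,j)\in P\mid i\le k,\ j\le n+i-a_i\}.
\]
The sequences $(n+i-a_i)_{i\le k}$ are exactly the weakly decreasing sequences in $[k,n]$, so by~\eqref{shape} this is a bijection from $k$-subsets to $\cJ_s$. We have $J(a\wedge b)=J(a)\cup J(b)$ and $J(a\vee b)=J(a)\cap J(b)$. By Proposition~\ref{cone}, the substitution $X_a\mapsto X_{J(a)}$ takes the Gelfand--Tsetlin ideal to $I$. The cone $\sigma(\cJ)$ over the order polytope consists of the pairs $(x_0,y)$ with $y\colon P\to[0,x_0]$ order-reversing. So $\cR_\la$ is the Gelfand--Tsetlin polytope by Lemma~\ref{section}.

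\emph{The FFLV case.} Let $p<'q$ mean that $p<q$ and $p$ is unmarked. To see that $\cJ$ is closed, take $J,K\in\cJ$ and $p<q\in J*K$. If $p$ is unmarked, then $p<'q$. If $p$ is marked, then $p\in(\mx J)\cap K$. Either way $p\in J*K$.

Now let $J(a)$ be the set~\eqref{shape} with $L$ generated by $A(a)$. This is again a bijection from $k$-subsets to $\cJ_s$, and $\mx J(a)=\{\tilde p_1,\dots,\tilde p_s\}\cup A(a)$. So $z^{u_{J(a)}}=t_k\prod_{p\in A(a)}z_p$, where $t_k=z_0z_{\tilde p_1}\cdots z_{\tilde p_s}$. These $t_k$ and the $z_p$ with unmarked $p$ are algebraically independent, so $X_a\mapsto X_{J(a)}$ takes the FFLV ideal to $I$.

By Lemmas~\ref{chain} and~\ref{section}, the Gelfand--Tsetlin polytope consists of the points $y=\sum c_J\one_J$, and $\cR_\la$ of the points $\sum c_Jv_J$, where in both cases $c\ge0$ is supported on a chain and $\sum_{J\in\cJ_s}c_J=\alpha_s$ for all $s$. As the support is a chain, $\max_{q>p}y_q$ is the sum of the $c_J$ over the $J$ containing an element above $p$. Hence $\phi(y)=\sum c_Jv_J$, and $\cR_\la$ is the FFLV polytope.

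In each case the associated monomial degeneration is the one defined by the products $X_aX_b$ with $J(a)$, $J(b)$ incomparable, that is, by $I^m$. By Proposition~\ref{cone}, the intermediate degenerations are defined by the ideals $\initial_wI$ with supermodular $w$. Since $\cR_\la$ is standard, Theorem~\ref{mainmarked} completes the proof.
\end{proof}

\subsection{Arbitrary markings}\label{general}

We return to a general $P$ and drop the assumption that $\cR_\la$ is standard. The coordinate ring of $\bP_\la=\prod_s\bP(\bC^{\cJ_s})$ is then $\bC[X_J\mid J\in\cJ_\la]$. Let $I_\la$ and $I^m_\la$ be its intersections with $I$ and $I^m$. The reduction to the standard case given in~\cite[Section 3.2]{FM} also follows from Lemma~\ref{chain}.

\begin{proposition}\label{reduction}
There is a standard marked relative poset polytope $\cR_\nu(Q,\ll,\ll')$ with $Q\subset P$ such that the projection $\bR^P\to\bR^Q$ is a unimodular equivalence from $\cR_\la$ onto it. The map $J\mapsto J\cap Q$ is a bijection $\cJ_\la\to\cJ(Q,\ll)$. It identifies $\bP_\la$ with $\bP_\nu$, and $I_\la$, $I^m_\la$ with the toric and monomial ideals of $(Q,\ll,\ll')$.
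\end{proposition}

\begin{proof}
Let $\preceq$ be the preorder whose ideals form $\cJ_\la$, and $\sim$ its equivalence relation. Form $Q$ by choosing from each class an element that is $<'$-maximal in that class, taking a marked one whenever possible. Let $\ll$ be the order induced by $\preceq$. Then $J\mapsto J\cap Q$ is a lattice isomorphism $\cJ_\la\to\cJ(Q,\ll)$. Marked elements satisfy $p\preceq q$ exactly when $\la_p\ge\la_q$. So $Q^*=Q\cap P^*$ is a chain on which $\nu=\la|_{Q^*}$ takes the values $\mu_1>\dots>\mu_l$, and the isomorphism respects the decomposition into the sets $\cJ_s$. The extremal elements of $Q$ lie in $Q^*$, since every element of $P$ lies weakly between two marked ones.

Let $\ll'$ be the transitive closure of the relations $q\ll'r$ for $q,r\in Q$ with $q<'p\sim r$ for some $p$. Here $q\ne r$ by the choice of $Q$. So $\ll'$ is an order weaker than $\ll$, and the elements of $Q^*$ are maximal in it. For $J\in\cJ_\la$, an element of $J\cap Q$ is $<'$-maximal in $J$ exactly when it is $\ll'$-maximal in $J\cap Q$. Thus the projection $\theta\colon\bR\times\bR^P\to\bR\times\bR^Q$ sends $u_J$ to $u_{J\cap Q}$. Comparing the image of~\eqref{relation} with the same identity for $Q$ gives $(J*K)\cap Q=(J\cap Q)*(K\cap Q)$. Hence $\cJ(Q,\ll)$ is closed, and $\cR_\la$ projects onto $\cR_\nu(Q,\ll,\ll')$.

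Finally, $\theta$ matches chain expansions with chain expansions. By Lemma~\ref{chain} it is a bijection between the two cones and between their integer points. It is therefore a lattice-preserving isomorphism of their linear spans. This gives the unimodular equivalence and shows that the $u_J$ and the $u_{J\cap Q}$ satisfy the same linear relations, so the toric ideals agree. The monomial ideals agree because the lattices are isomorphic.
\end{proof}

Together with Theorem~\ref{mainmarked} this recovers \cite[Theorem 3.3.1]{FM}.

\begin{cor}
Suppose that $I^m_\la$ is an initial ideal of $\initial_wI_\la$. Then $\initial_wI_\la$ defines a reduced subscheme of $\bP_\la$. Its irreducible components are the toric varieties of marked relative poset polytopes $\cR_\nu(Q,\ll_i,\ll')$, with $\ll_i$ stronger than $\ll$, which subdivide $\cR_\nu(Q,\ll,\ll')\cong\cR_\la$.
\end{cor}

\end{document}
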